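# Memoir on the Combinatorial Types of Flexible Polyhedra

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Stephanos asked whether a polyhedron can change its shape while each of its faces keeps its own. Bricard [3] settled the matter for one combinatorial type, that of the octahedron, and the flexible octahedra he found all cross themselves. The question can be put for every type, and for surfaces that bound a solid:

*Which triangulations of the sphere are realized by a flexible polyhedron without self-intersections?*

Such a polyhedron cannot be convex (Cauchy [4]), and almost every polyhedron of a given type is rigid (Gluck [10]). Connelly nevertheless constructed one [5], and proved that it is never a bipyramid [6]. Maksimov [11] excluded all types with at most eight vertices except one, and Gallet, Grasegger, Legerský and Schicho [9] showed that this last type does occur. Beyond eight vertices I know only of results on particular examples and families. In this memoir I answer the question for all triangulations but three.

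A *triangulation* $T$ is a simplicial complex homeomorphic to the 2-sphere. A *polyhedron* of type $T$ is a map $T\to\mathbb R^3$ that is affine on each face, and it is *embedded* if the map is injective. Adjacent faces may be coplanar. A *flexor* is a continuous family of embedded polyhedra of one type, with fixed edge lengths, that are not all congruent. I call $T$ *flexible* if it is the type of a flexor, and *rigid* otherwise.

Cutting $T$ along every 3-cycle that is not a face, and filling the holes with triangles, divides it into *pieces*. Each piece is a tetrahedron or is *4-connected*, which means that it has more than four vertices and all its 3-cycles are faces.

Let $B_m$ be the bipyramid with poles $N,S$ and equator $e_1\dots e_m$. To *split* an edge is to put a new vertex on it and join that vertex to the two opposite vertices. Splitting $Se_1$, $Se_2$, $Se_3$ of $B_5$ in succession gives the snub disphenoid $D_8$, the triaugmented triangular prism $D_9$ and the gyroelongated square bipyramid $D_{10}$. Let $D_{12}$ be the icosahedron. I call the following triangulations *exceptional*:

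- **(A)** those whose pieces are all tetrahedra or octahedra;
- **(B)** the bipyramids $B_m$, $m\ge5$;
- **(D)** $D_8$, $D_9$, $D_{10}$ and $D_{12}$.

Finally, let $G$ be the triangulation with eight vertices obtained from $B_5$ by dividing one face into three. This is the type found in [9]. Say that $T$ *contains* $T'$ if the graph of $T$ has a subgraph that is a subdivision of the graph of $T'$.

**Theorem.** *For a triangulation $T$ other than $D_9$, $D_{10}$, $D_{12}$, the following are equivalent:*

1. *$T$ is flexible;*
2. *$T$ contains $G$;*
3. *$T$ is not exceptional.*

In particular, a triangulation with at least thirteen vertices is rigid exactly when it is a bipyramid or is glued together from tetrahedra and octahedra. I have not decided $D_9$, $D_{10}$ and $D_{12}$.

Sections 2–6 prove that 1 implies 3. Sections 7 and 8 prove that 2 implies 1, and Section 9 that 3 implies 2. The rigidity of (B) and of $D_8$, and the flexibility of $G$, belong to the authors named above. I include short proofs of them so that the argument is complete.

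## 2. Deformability in general

Suppose that $T$ is flexible, and hold one face fixed. The embedded polyhedra with the given edge lengths then form a semialgebraic set of positive dimension, which contains a non-constant analytic arc. So all motions below may be taken analytic in the time. The coordinates then lie in the field of fractions of the analytic functions on an interval, and every non-constant element of this field is transcendental over $\mathbb R$.

A set of points *moves rigidly* if its mutual distances are constant. If two sets move rigidly and share three non-collinear points, then by continuity their union moves rigidly.

I use one deep result, the theorem of Sabitov [13]: *the oriented volume of a polyhedron, embedded or not, is constant during a motion that preserves its edge lengths.*

Three elementary properties of an embedded polyhedron will also be needed. Its volume is not zero. No cycle of its edges lies in a straight line. Two disjoint cycles of its edges have linking number zero, because one of them bounds a disc on the surface that misses the other.

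## 3. Chains of tetrahedra about an axis

Let $N\ne S$ and $e_0,\dots,e_m$ be moving points such that the triangles $Ne_{i-1}e_i$ and $Se_{i-1}e_i$ are non-degenerate and have constant sides. I call $e_0,\dots,e_m$ a *chain about the axis* $NS$. Put $x=|NS|^2$ and $\ell_i=|e_{i-1}e_i|$. Write $[\,\cdot\,]$ for the oriented volume of a tetrahedron, and put $v_i=[N,S,e_{i-1},e_i]$.

If $x$ is constant, each of these tetrahedra moves rigidly, and consecutive ones share a triangle $NSe_i$. Hence:

**Lemma 1.** *If $x$ is constant and none of $e_1,\dots,e_{m-1}$ is on the line $NS$, then the chain moves rigidly together with $N$ and $S$.*

Now suppose that $x$ is not constant. Let $h,h'$ be the distances of $N,S$ from the line $e_{i-1}e_i$, and let $\theta$ be the dihedral angle along that line. Then $6v_i=\pm\ell_ihh'\sin\theta$ and $x=\text{const}-2hh'\cos\theta$. So there are constants $\alpha_i<\beta_i$ with

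$$144\,v_i^2=\ell_i^2\,(x-\alpha_i)(\beta_i-x).\tag{1}$$

The study of these square roots goes back to Connelly [6], and their Galois group is considered in [9].

Choose a value $x_0$ of $x$ that lies strictly between $\alpha_i$ and $\beta_i$ for every $i$. A product of an odd number of the polynomials (1) has an odd number of roots below $x_0$, so it is not a square in $\mathbb R(x)$. By Kummer theory, the field $F=\mathbb R(x,v_1,\dots,v_m)$ therefore has an automorphism $\sigma$ over $\mathbb R(x)$ that changes the sign of every $v_i$.

Regard the vectors $z_i=(S-N)\times(e_i-N)$ as complex numbers in the plane perpendicular to the axis. Then

$$\bar z_iz_j=c_{ij}(x)-\tfrac x2|e_ie_j|^2+6\sqrt{-x}\,[N,S,e_i,e_j],$$

where $c_{ij}$ is a polynomial with constant real coefficients. The polynomial $|z_i|^2=c_{ii}(x)$ is not zero, since its leading term is $-x^2/4$. Separate real and imaginary parts in

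$$\bar z_0z_m=\prod_{i=1}^m\bar z_{i-1}z_i\Big/\prod_{i=1}^{m-1}|z_i|^2 .$$

This expresses $|e_0e_m|^2$ as an even polynomial, and $[N,S,e_0,e_m]$ as an odd polynomial, in $v_1,\dots,v_m$ over $\mathbb R(x)$. Thus:

**Lemma 2.** *If $x$ is not constant, the field $F$ contains $|e_0e_m|^2$ and $[N,S,e_0,e_m]$. It has an automorphism $\sigma$ that fixes $\mathbb R(x)$ and $|e_0e_m|^2$, and changes the signs of $[N,S,e_0,e_m]$ and of all the $v_i$.*

## 4. The case of a bipyramid

Let a bipyramid $B_m$, $m\ge4$, move with constant edge lengths. Assume only that its edges meet nowhere except at common vertices; its faces may cross. Its equator is a closed chain about $NS$.

At most one vertex of the equator is on the line $NS$, since two of them would form a collinear 4-cycle with the poles. If there is one, start the chain there. Lemma 1 then shows that the bipyramid moves rigidly when $x$ is constant.

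When $x$ is not constant, the oriented volume $V=\pm\sum v_i$ is a real constant by Sabitov's theorem. So $V=\sigma V=-V$. We have recovered Connelly's result [6]:

**Proposition 3.** *Such a bipyramid either moves rigidly, or has a non-constant distance between its poles and zero volume. In particular, the triangulations* (B) *are rigid.*

## 5. The case of an octahedral piece

Zero volume does not exclude an octahedral piece of a flexor, because the other pieces replace its faces by caps that contribute volume. We need an obstruction that involves only the edges.

Let an octahedron move non-rigidly, with constant edge lengths and with edges meeting only at common vertices. Call its pairs of opposite vertices $a_i,b_i$, for $i=1,2,3$. By Proposition 3, all three diagonals vary and the volume is zero. I shall show that the boundaries of two opposite faces are linked.

*The signs of the tetrahedra.* Each diagonal is the axis of four tetrahedra. By (1), we may choose an instant at which all twelve have non-zero volume.

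Fix a diagonal, so that $v_1+v_2+v_3+v_4=0$. Group the $v_i$ according to the pair $(\alpha_i,\beta_i)$. Different pairs give different square classes of $\mathbb R(x)$, whose square roots are linearly independent. So each group has sum zero, and no group has just one member.

If there are two groups, the $v_i$ are opposite in pairs. If there is one group, the $|v_i|$ are proportional to the $\ell_i$, so $\pm\ell_1\pm\ell_2\pm\ell_3\pm\ell_4=0$ with the signs of the $v_i$. Three equal signs would make one side of the equator the sum of the other three, and the equator would be collinear. In both cases, then, two of the $v_i$ are positive and two are negative. Hence, for each diagonal,

$$v_1v_2v_3v_4>0.\tag{2}$$

*General position.* The volume of the octahedron is $\pm\frac16\det(a_1-b_1,a_2-b_2,a_3-b_3)$, so the three diagonal vectors are dependent. From now on we consider only the chosen instant and forget the edge lengths.

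Perturb the three vectors so that they remain dependent but any two are independent. Then translate the diagonals slightly and generically. This preserves (2) and all linking numbers. Now no four vertices are coplanar, and

$$\sum t_i(a_i-b_i)=0\quad\text{with every }t_i\ne0.\tag{3}$$

*The circle of dependences.* As in the theory of Gale diagrams, consider the affine dependences of the six vertices. These are the systems of numbers $\lambda(w)$ with $\sum\lambda(w)=0$ and $\sum\lambda(w)\,w=0$. They form a plane, and the lines through the origin of that plane form a circle. For each vertex $w$, mark the point of the circle at which $\lambda(w)=0$. The six marks are distinct, because no four vertices are coplanar.

*The marks of one opposite pair do not separate those of another.* Indeed, project along the diagonal $a_1b_1$, sending it to the origin. The volumes $v_1,\dots,v_4$ about this diagonal are proportional to the plane determinants $|a_2,a_3|$, $|a_3,b_2|$, $|b_2,b_3|$, $|b_3,a_2|$. Take the determinant of the projected relation $\sum\lambda(w)w=0$ with $a_3$, and then with $b_3$. We find that $\lambda(a_2)/\lambda(b_2)$ equals $v_2/v_1$ at the mark of $b_3$, and $v_3/v_4$ at the mark of $a_3$. These two values have the same sign by (2). So the marks of $a_3$ and $b_3$ lie on the same arc between those of $a_2$ and $b_2$. The other pairs are treated alike.

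*Crossing arcs.* Call an arc between consecutive marks a *crossing arc* if $\lambda(a_i)\lambda(b_i)<0$ on it for $i=1,2,3$. By (3), there is at least one.

On a crossing arc the positive vertices span a face $\Phi$, and the negative vertices span the opposite face $\Phi'$. Up to a positive factor, the dependences that are $\ge0$ on $\Phi$ and $\le0$ on $\Phi'$ correspond exactly to the points of $\Phi\cap\Phi'$. So this intersection is a segment, parametrized by the closed arc. At an end marked by $w$, the side opposite $w$ in one of the triangles passes through the interior of the other. If the two ends are marked by vertices of opposite signs, then $\partial\Phi$ passes through $\Phi'$ exactly once, and the two boundaries are linked.

Suppose that this never happens. On each crossing arc, the two vertices marking its ends then have a common sign, which I call the sign of the arc. Let $\lambda$ turn continuously in the plane of dependences. Suppose that it leaves a crossing arc at the mark of $w$, and let $w'$ be the vertex opposite $w$.

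The product $\lambda(w)\lambda(w')$ stays positive until $\lambda$ reaches the mark of $w'$. On the way, $\lambda$ passes both marks or neither mark of each other pair. So the next crossing arc begins at the mark of $w'$. On it $\lambda(w')$, having changed sign once, has the sign that $\lambda(w)$ had before.

Consecutive crossing arcs therefore have the same sign. But after half a turn we are back on the first arc with $-\lambda$ in place of $\lambda$, and its sign is reversed. This contradiction proves:

**Proposition 4.** *If an octahedron moves non-rigidly with constant edge lengths, and its edges meet only at common vertices, then the boundaries of two opposite faces are linked.*

Disjoint cycles on a flexor are unlinked. So every octahedral piece of a flexor moves rigidly, and so of course does every tetrahedral piece. Neighbouring pieces share three non-collinear vertices. Therefore:

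**Proposition 5.** *The triangulations* (A) *are rigid.*

## 6. The case of the snub disphenoid

Let $w$ be the vertex of $D_8$ that splits $Se_1$. The cycle $Ne_2Se_5$ divides the surface into two halves. One is formed by the chain $e_2,e_3,e_4,e_5$ about the axis $NS$. The other is formed by the chain $N,e_1,w,S$ about the axis $e_2e_5$. Consider a flexor of this type, and put $x=|NS|^2$ and $y=|e_2e_5|^2$.

*If $x$ is constant, so is $y$.* When neither $e_3$ nor $e_4$ is on the line $NS$, this follows from Lemma 1. When one of them is on that line, it lies between $N$ and $S$, since edges do not overlap. The segment $NS$ is then a path of the surface. It completes the edges among $N,S,e_2,e_5,e_1,w$ to those of an octahedron, and this octahedron moves rigidly by Proposition 4. By symmetry, if $y$ is constant, so is $x$.

*They are not both constant.* Otherwise the four non-collinear points $N,S,e_2,e_5$ could be held fixed. At most one of $e_2,\dots,e_5$ is on the line $NS$. So each of $e_3,e_4$ is on that line, or is joined to $e_2$ or $e_5$ by a subchain that avoids it. In either case it is fixed. The same applies to $e_1$ and $w$, and nothing moves.

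Both $x$ and $y$ therefore vary. Lemma 2, applied to the two chains, gives fields $F_1,F_2$ that are finite over $k=\mathbb R(x,y)$, with automorphisms $\sigma_1,\sigma_2$ over $k$. The volume of the flexor is

$$V=\pm V_1\pm V_2\pm[N,S,e_2,e_5],$$

where $V_j$ is the sum of the three volumes in the $j$-th chain.

The first and third terms lie in $F_1$ and change sign under $\sigma_1$. The second lies in $F_2$ and changes sign under $\sigma_2$. So all three have trace zero from $F_1F_2$ to $k$. But $V$ is a real constant, and its trace is $[F_1F_2:k]\,V$. Hence $V=0$, which is impossible. This gives another proof of a result of Maksimov [11]:

**Proposition 6.** *$D_8$ is rigid.*

## 7. Flexibility of the type G

The following flexor is of the kind described by Atlason [1]. It combines a line-symmetric and a plane-symmetric Bricard octahedron by the method of Nelson [12], which is also used in [9]. I have chosen coordinates that allow verification by hand:

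$$N=(0,0,4),\quad S=(0,0,-4),\quad W=(12,-6,4),$$

$$e_1=(10,5,-3),\quad e_2=(0,-10,0),\quad e_3=(-5,-10,3),\quad e_4=(-8,-6,0),\quad e_5=(10,-5,3).$$

The faces are those of $B_5$, except that $Ne_1e_2$ is replaced by $WNe_1$, $WNe_2$ and $We_1e_2$.

*The motion.* Let $O=(10,0,0)$ be the midpoint of $e_1e_5$. We have

$$|Ne_1|^2=|Se_3|^2=|Se_5|^2=174,\qquad |Se_1|^2=|Ne_3|^2=|Ne_5|^2=126.\tag{4}$$

The half-turn $(X,Y,Z)\mapsto(-Y,-X,-Z)$ exchanges $N$ with $S$, $e_1$ with $e_3$, and $O$ with $e_2$. The reflection in the plane $3X+Y=0$ fixes $N$ and $S$, and exchanges $e_3$ with $e_5$ and $O$ with $e_4$.

Turn the triangle $Se_1e_5$ slightly about $e_1e_5$. This changes $|NS|$, because $N,S,e_1,e_5$ are not coplanar. Let $e_3$ follow at constant distances from $N$, $S$ and $O$, which is possible because it is not in their plane.

The equalities (4) persist. So there is still an isometry that exchanges $N$ with $S$ and $e_1$ with $e_3$, and another that fixes $N,S$ and exchanges $e_3$ with $e_5$. Each is unique and varies continuously, because the four points involved are not coplanar. Define $e_2$ and $e_4$ as the images of $O$ under these two isometries. Their distances from their neighbours equal distances from $O$ to $N,S,e_1,e_3,e_5$, and so are constant. Finally, carry $W$ rigidly with the triangle $Ne_1e_2$.

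*The absence of self-intersections.* This is an open condition, so it suffices to check the initial position. A half-plane turning about the line $NS$ meets in order $e_1$, then $e_5$ and $W$ together, then $e_2$, $e_3$ and $e_4$. The whole turn is less than $\pi$.

In the half-plane of $e_5$, write $(r,Z)$ for the point $(2r,-r,Z)$. The edge $e_1e_2$ crosses this half-plane at its midpoint $q$. The quadrilateral $Q$ with vertices

$$N=(0,4),\quad W=(6,4),\quad q=(\tfrac52,-\tfrac32),\quad S=(0,-4)$$

is convex and has $e_5=(5,3)$ in its interior. The edge $e_5e_4$ crosses the half-planes of $e_2$ and $e_3$ at

$$\tfrac59e_2+\tfrac7{18}N+\tfrac1{18}S\qquad\text{and}\qquad\tfrac47e_3+\tfrac3{28}N+\tfrac9{28}S .$$

These points are interior to the triangles $NSe_2$ and $NSe_3$.

In the four successive wedges, consider four convex solids: the pyramids over $Q$ with apexes $e_1$ and $e_2$, and the tetrahedra $NSe_2e_3$ and $NSe_3e_4$. A half-plane strictly between $e_1$ and $e_4$ cuts from them a convex polygon with side $NS$. The rest of the boundary of this polygon is the section of the eight faces that do not contain $e_5$.

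The section of the other four faces is a path $NpS$, with $p$ on the broken line $e_1e_5e_4$. By convexity and the three inclusions just verified, $p$ is interior to the polygon. So the two sections meet only at $N$ and $S$. The two extreme half-planes contain only the paths $Ne_1S$ and $Ne_4S$. The polyhedron is embedded, and we have:

**Proposition 7** ([9]). *$G$ is flexible.*

## 8. Flexibility of the types that contain G

I use Floater's form [7, Theorem 4.1] of Tutte's theorem on barycentric drawings [15]. *Map the boundary of a triangulated disc homeomorphically onto that of a convex polygon, linearly on each edge, and place each interior vertex at the barycentre of its neighbours. If no interior edge with both ends on the boundary is mapped into the boundary of the polygon, then the resulting piecewise linear map is a homeomorphism onto the polygon.*

Let $T$ contain $G$, and choose a subdivision of $G$ in $T$ with as few edges as possible. A 3-connected planar graph has only one embedding in the sphere, up to homeomorphism. So this subdivision cuts $T$ into triangulated discs, one for each face of $G$, each bounded by three paths. No interior edge of a disc joins two vertices of the same path, since it could be used to shorten that path.

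Lay each path along the corresponding edge of the flexor of Section 7. By Floater's theorem, each disc can then be mapped homeomorphically onto the corresponding face. We obtain an embedded polyhedron of type $T$. Every one of its faces lies in a face of the flexor and moves with it. Hence:

**Proposition 8.** *Every triangulation that contains $G$ is flexible.*

## 9. The triangulations that do not contain G

In a 4-connected triangulation every degree is at least 4, and the link of every vertex is a cycle without chords. I need the classical list that underlies the enumeration of convex deltahedra [8]: *the 4-connected triangulations with all degrees at most 5 are the octahedron, $B_5$, $D_8$, $D_9$, $D_{10}$ and $D_{12}$.*

To recall the reason, if all degrees are 5 we have the icosahedron. Otherwise take a vertex of degree 4, and let $j$ be the number of its neighbours of degree 5. The faces just outside its link force the octahedron for $j=0$, a contradiction for $j=1$, $B_5$ for $j=2$, and $D_8$ for $j=3$. For $j=4$ they leave a quadrilateral in which each corner has at most one more edge. It is filled by a diagonal, giving $D_9$, or by one vertex, giving $D_{10}$.

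Suppose now that some non-exceptional triangulation does not contain $G$, and let $T$ be one with the fewest vertices. Containment is transitive, so every smaller triangulation contained in $T$ is exceptional.

**1° $T$ is 4-connected.** Suppose not. Since $T$ is not in (A), it has a piece $F\ne T$ that is neither a tetrahedron nor an octahedron. This piece is exceptional, so it is in (B) or (D). Some face $\Phi$ of $F$ encloses a vertex of $T$. By Menger's theorem, that vertex is joined to the corners of $\Phi$ by three internally disjoint paths inside $\Phi$. To find $G$, it therefore suffices to find a subdivision of $B_5$ in $F$ that has $\Phi$ as one of its triangles.

For $F=B_m$, keep the edges from the poles to five equatorial vertices that include the two of $\Phi$.

For $F$ in (D), every face has a vertex of degree 5, and all such vertices are equivalent under symmetry. In $D_8$, $D_9$, $D_{10}$ we may thus assume that $\Phi$ contains $N$, and take the $B_5$ from which $F$ was obtained by splitting. In $D_{12}$, take a vertex of $\Phi$ as one pole, its link as equator, and the opposite vertex as the other pole.

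**2° $T$ has no vertex of degree 4.** Suppose that $w$ has link $abcd$. Remove $w$ and insert the diagonal $ac$ to get a triangulation $T_1$, or the diagonal $bd$ to get $T_2$. Both are contained in $T$, so both are exceptional.

Suppose first that neither is in (A). Then both have minimum degree at least 4. The degrees of $a$ and $c$ are greater by one in $T_1$ than in $T_2$, so $T_1$ has two adjacent vertices of degree at least 5. It is therefore not a bipyramid, and lies in (D). The same holds for $T_2$. Every vertex other than $w$ has the same degree in $T$ as in one of $T_1,T_2$. So all degrees in $T$ are at most 5, and $T$ is exceptional, a contradiction.

We may therefore suppose that $T_1$ is in (A). A 3-cycle of $T_1$ that avoids the edge $ac$ is a face of $T$, and hence of $T_1$. Let $u_0=b,u_1,\dots,u_r=d$ be the common neighbours of $a$ and $c$ in $T_1$, in their order around $a$. Then $T_1$ has $r$ pieces, and the $i$-th has $acu_{i-1}$ and $acu_i$ among its faces.

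If this piece is a tetrahedron, $u_{i-1}$ and $u_i$ are adjacent. If it is an octahedron, it has two further vertices $p_i,q_i$. These are adjacent to each other and to $u_{i-1},u_i$, while $p_i$ is adjacent to $a$ and $q_i$ to $c$. Let $s\le r$ be the number of octahedra.

In $T$, the vertices $a$ and $c$ are joined by $r+s+2$ internally disjoint paths, namely $awc$, the $au_ic$ and the $ap_iq_ic$. The cycle $E$ through $w$, the $u_i$ and the $q_i$ meets each of these paths in exactly one vertex. There are three possibilities.

- If $s=0$, then $T$ is a bipyramid.
- If $s\ge1$ and $r+s\le3$, then $s=1$ and all degrees in $T$ are at most 5.
- If $s\ge1$ and $r+s\ge4$, choose an octahedral piece $i$. Keep the paths through $u_{i-1}$ and $u_i$, and three others different from $ap_iq_ic$. Together with $E$ they form a subdivision of $B_5$. The unused vertex $p_i$ is adjacent to the three corners $a,u_{i-1},u_i$ of one of its faces, so $T$ contains $G$.

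Each possibility contradicts the choice of $T$.

**3° Every 4-cycle of $T$ has a chord.** A chordless 4-cycle has vertices on both sides, and by 2° it has at least two on each side. Replace one side by a single vertex $w$ joined to the four corners. The resulting triangulation $T'$ is smaller than $T$ and is 4-connected. It is contained in $T$ by Menger's theorem, so it is exceptional.

In $T'$, the vertex $w$ has degree 4, and every other vertex not adjacent to it has degree at least 5. But in a bipyramid, and in each member of (D), every vertex of degree 4 is non-adjacent to some other vertex of degree 4. This is a contradiction.

**4° $T$ contains $G$.** By the list above, $T$ has a vertex $N$ of degree $m\ge6$. We examine its second neighbourhood, as Birkhoff did for map colouring [2].

Let $e_1\dots e_m$ be the link of $N$, with indices modulo $m$. Let $l_i\ne N$ be the vertex that forms a face with $e_ie_{i+1}$. The link of $e_i$ consists of $e_{i+1},N,e_{i-1}$ and a path $R_i$ from $l_{i-1}$ to $l_i$. This path has at least one edge by 2°, and it avoids $N$ and all the $e_j$.

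If a vertex $y$ lies on $R_i$ and $R_j$ with $i\ne j$, then the cycle $Ne_iye_j$ has a chord, which must be $e_ie_j$. So the indices are consecutive, and $y$ is the common end of the two paths. The $R_i$ therefore form a simple cycle $\Omega$. On the side away from $N$, it bounds a triangulated disc $\Delta$.

If $\Delta$ has no chord, put $\Delta'=\Delta$. Otherwise choose a chord $yy'$ that cuts off a chordless disc $\Delta'$. The arc of $\Omega$ that it cuts off has at least two of the $l_i$ in its interior. For if it had none, $yy'$ would be a chord in the link of some $e_i$. If it had only $l_i$, then $y,y',e_i,e_{i+1}$ would form a chordless 4-cycle.

In either case we may number the vertices so that the boundary of $\Delta'$ contains $R_3$ and the vertex $z$ that follows $l_3$ on $R_4$. This boundary has at least four vertices. Since $\Delta'$ is chordless, consecutive boundary vertices have a common interior neighbour, and the interior neighbours of each boundary vertex form a path. So $l_2$ and $z$ are joined by a path through interior vertices of $\Delta'$.

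Take $N$ and $S=l_2$ as poles. Join $N$ to $e_1,\dots,e_5$ by edges, and join $S$

- to $e_2$ and $e_3$ by edges;
- to $e_1$ along $R_2$ and the edge $l_1e_1$;
- to $e_4$ along $R_3$ and the edge $l_3e_4$;
- to $e_5$ through $\Delta'$ to $z$, then along $R_4$ and the edge $l_4e_5$.

As equator take the path $e_1e_2e_3e_4e_5$, closed up by $e_5l_5$, $R_6,\dots,R_m$ and $l_me_1$. This is a subdivision of $B_5$, and it does not use $e_6,\dots,e_m$. The vertex $e_m$ is adjacent to $N$ and $e_1$, and is joined to $e_5$ along $e_m\dots e_6e_5$. So $T$ contains $G$, and this last contradiction proves:

**Proposition 9.** *Every triangulation that is not exceptional contains $G$.*

Propositions 3, 5 and 6 show that condition 1 of the theorem implies condition 3. Proposition 9 shows that 3 implies 2, and Proposition 8 that 2 implies 1. The theorem is proved.

## 10. Discussion

Apart from the three undecided types, a triangulation can be rigid in all its embedded forms for just two reasons. Either every flexing would force the volume to vanish, as for the bipyramids and $D_8$, or it would force two triangles to be linked, as for (A). Every other triangulation can be drawn on the single surface of Section 7 and flexes with it. In particular, every 4-connected triangulation with a vertex of degree at least 6 is flexible, unless it is a bipyramid.

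Rigid types are rare. Count the members of (A) with a marked and labelled face by their number of other vertices, and include the bare triangle. Considering the piece that carries the marked face, we see that the generating function satisfies

$$f=1+zf^3+z^3f^7 .$$

For $z=1/8$ the right side maps $[1,\frac32]$ into itself, so the series converges there. Hence (A) has $O(8^n)$ members with $n$ vertices. The total number of triangulations is $(256/27)^{n+o(n)}$, by Tutte [14]. Thus, although almost every polyhedron of a given type is rigid, *all but an exponentially small proportion of the types are flexible.*

The problem is much simpler if self-intersections are allowed and one asks only for distinct vertices and non-degenerate faces. If all pieces are tetrahedra, nothing can move. Otherwise take the link of a vertex in a 4-connected piece, place it on a line, put the other vertices in general position, and turn one side of the cycle about that line.

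Two questions remain. The first is whether $D_9$, $D_{10}$ and $D_{12}$ are flexible. They have no vertex of degree 6 and so do not contain $G$. If all three are rigid, the theorem holds without exception. The second is which types remain flexible when adjacent faces are forbidden to be coplanar. The flexors of Section 8 generally have such faces, so only the rigidity half of the theorem applies to that stricter problem.
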